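\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\nus}{\nu^\sharp}

\begin{document}

\title[Spherical maximal functions and subspace weights]{Spherical maximal functions and powers of the distance to a subspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider spherical maximal functions on $L^p(\operatorname{dist}(x,V)^\alpha)$, where $V$ is a proper linear subspace of $\R^d$. For every $V$ and every dilation set we determine the range of boundedness up to endpoints. The case $V=\{0\}$ is a theorem of Fraccaroli, Roos and Seeger. The Minkowski dimension of the dilation set determines the range if and only if $\dim V\ge3$. For the full maximal operator we also decide all endpoints.
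\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$ and let $\sigma$ be the rotation invariant probability measure on $S^{d-1}$. For a nonempty set $\cE\subset(0,\infty)$ and a continuous function $f$ put
\[
A_tf(x)=\int f(x+t\omega)\,d\sigma(\omega),\qquad M_\cE f(x)=\sup_{t\in\cE}|A_tf(x)|.
\]
Write $N(E,\delta)$ for the least number of intervals of length $\delta$ that cover $E$, and $\cE_R=R^{-1}\cE\cap[1,2]$. We measure the size of $\cE$ by the \emph{Legendre--Assouad function} \cite{BRS,BRRS,FRS}
\[
\nus(\rho)=\limsup_{\delta\to0}\frac{\log\big(\sup_{R>0}\sup_{\delta\le|I|\le1}|I|^{-\rho}N(\cE_R\cap I,\delta)\big)}{\log(1/\delta)},
\]
where $I$ runs over intervals. This function is convex and nondecreasing, and $\nus(\rho)=\rho$ for $\rho\ge1$. On $(-\infty,0]$ it takes a constant value $\beta$, which for $\cE\subset[1,2]$ is the upper Minkowski dimension. It has the continuous right inverse
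\[
(\nus)^\dagger(b)=\sup\{\rho\ge0:\nus(\rho)\le b\},\qquad b\ge\beta .
\]

Extending the theorems of Stein \cite{Stein} and Bourgain \cite{Bourgain}, Seeger, Wainger and Wright \cite{SWW} proved that $M_\cE$ is bounded on $L^p$ for
\[
p>p_\beta=1+\tfrac{\beta}{d-1}
\]
and unbounded for $p<p_\beta$. Fraccaroli, Roos and Seeger \cite{FRS} found, up to endpoints, all pairs $(p,\alpha)$ for which $M_\cE$ is bounded on $L^p(|x|^\alpha)$.

Here we extend their theorem to weights which degenerate along a subspace $V$ of any dimension $n\in\{0,\dots,d-1\}$. Let $m=d-n$. After a rotation we may write $x=(x',x'')\in\R^m\times\R^n$ and $V=\{x'=0\}$, so that the weights are
\[
w_\alpha(x)=\operatorname{dist}(x,V)^\alpha=|x'|^\alpha .
\]
Set $a(p)=1-\frac n2(2-p)$, and for $p\ge p_\beta$ define
\begin{align*}
U(p)&=\min\big\{m(p-1),\ (d-1)(p-1)-\beta-\tfrac n2(p-2)_+\big\},\\
L_1(p)&=(m-1+\tfrac n2)(p-2)-(\nus)^\dagger\big((d-1)(p-1)\big),\\
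L_2(p)&=\nus(a(p))-m-n(p-1),\\
L(p)&=\max\{-m,\ L_1(p),\ L_2(p)\}.
\end{align*}

\begin{thm}\label{thm:main}
Let $d\ge2$, $0\le n\le d-1$, $1\le p<\infty$, and let $\cE\subset(0,\infty)$ be nonempty.
\begin{enumerate}
\item[(i)] If $p>p_\beta$ and $L(p)<\alpha<U(p)$, then $M_\cE$ is bounded on $L^p(w_\alpha)$.
\item[(ii)] If $M_\cE$ is bounded on $L^p(w_\alpha)$, then $p\ge p_\beta$ and $L(p)\le\alpha\le U(p)$.
\end{enumerate}
\end{thm}

The functions $L$ and $U$ are continuous, and $L(p)<0<U(p)$ for $p>p_\beta$. Hence the theorem identifies the closure of the type set, that is, of the set of points $(1/p,\alpha/p)$ for which boundedness holds.

For $n=0$ we have $L_2=1-d\le L_1$, and the statement is \cite[Theorem 1.1]{FRS}. For $n=1,2$ the range still involves more than $\beta$. For $n\ge3$ it does not, since then
\begin{equation}\label{eq:Lhigh}
L(p)=-m+\big(\beta-n(p-1)\big)_+
\end{equation}
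for every $\cE$; see \S\ref{sec:examples}. When all radii are allowed we can include the endpoints.

\begin{thm}\label{thm:full}
Let $d\ge2$, $0\le n\le d-1$, $1\le p<\infty$ and $\cE=(0,\infty)$, so that $\beta=1$. Then $M_\cE$ is bounded on $L^p(w_\alpha)$ if and only if
\[
p>\tfrac d{d-1},\qquad -m<\alpha<U(p),\qquad \alpha\ge1-m-n(p-1).
\]
\end{thm}

We now compare these statements with earlier work. For $n=0$ the problem goes back to Duoandikoetxea and Vega \cite{DV} for the full and lacunary operators, and to Duoandikoetxea and Seijo \cite{DS} for general $\cE$. The case $n=0$ of Theorem \ref{thm:full} is known. It is in \cite{DV} except for $\alpha=1-d$, and that endpoint is due to J.~Lee \cite{Lee} for $p\ge2$. For $p<2$ it was obtained independently by Fraccaroli, Lee, Lei, Roos and Seeger \cite{FLLRS} and by Basak, Choudhary, Shen and Spector \cite{BCSS}. Further endpoint results for $n=0$ are in \cite{FLLRS}.

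For $n\ge1$ we know of no earlier determination of the range. Sparse bounds \cite{Lacey} give sufficient conditions for general weights, but as noted in \cite{FRS} they miss the sharp range already for $n=0$. Also related are the estimates for spherical maximal functions relative to fractal measures in \cite{IKSTU,HKL}, where the radii fill an interval.

The upper bounds in \cite{FRS} come from interpolating between $L^1$ and $L^2$. If $n\ge1$ the centers of the spheres can move along $V$, and this interpolation is in general no longer sharp. We factor the spherical means into an operator in the variables $x'$ and a convolution with a paraboloid in $\R^{n+1}$. The main step is a maximal estimate for the paraboloid, Proposition \ref{prop:parab}. If $n\ge2$ and $p\le4/3$, it follows from the local smoothing theorem of Guth, Wang and Zhang \cite{GWZ}. If $n=1$, or if $n=2$ and $p>4/3$, we deduce it from the two-ends Furstenberg inequality of Wang and Wu \cite{WW}. The remaining cases are elementary. For general $\cE$ these tools lose arbitrarily small powers, and we do not decide in general what happens on the boundary of the type set.

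Theorem \ref{thm:main} (ii) is proved in \S\ref{sec:lower}, part (i) in \S\S\ref{sec:upper}--\ref{sec:parab}, and Theorem \ref{thm:full} in \S\ref{sec:full}. In view of the results just quoted, \emph{we assume $n\ge1$ from now on}.

\subsection*{Notation}
The relation $A\lesssim B$ means $A\le CB$ with a constant that is independent of the functions and scales involved, and $A\approx B$ means $A\lesssim B\lesssim A$. In the presence of a scale $\delta\in(0,1]$, $A\lessapprox B$ means $A\le C_\eps\delta^{-\eps}B$ for every $\eps>0$. A number is dyadic if it is an integer power of $2$.

\section{Preliminaries}

\subsection{Conventions and covering conditions}
Boundedness of $M_\cE$ refers to the inequality for $f\in C_c(\R^d)$. By monotone convergence it extends to nonnegative lower semicontinuous functions. In proving it we may replace $\cE$ by a countable dense subset. Since $w_\alpha$ is homogeneous, the operator norm does not change if $\cE$ is dilated.

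For $p\ge2$ we have $L_1(p)=L_2(p)=1-m-np/2$, and therefore
\begin{equation}\label{eq:pge2}
L(p)=-m,\qquad
U(p)=\begin{cases}m+m(p-2),&n\ge2,\\ m-\beta+(m-\frac12)(p-2),&n=1.\end{cases}
\end{equation}

For $a,b\ge0$ and $K\ge1$ let $\cC(a,b,K)$ be the class of sets $E\subset\R$ such that
\[
N(E\cap I,\delta)\le K\delta^{-b}|I|^a\quad\text{whenever }0<\delta\le|I|\le1 .
\]
It is convenient to use the square of the radius as a parameter. Put
\[
E_k=\{t^2:t\in2^{-k}\cE\cap[1,2)\}\subset[1,4),\qquad k\in\mathbb Z.
\]
If $a\ge0$ and $b>\nus(a)$, then there is $K$ such that $E_k\in\cC(a,b,K)$ for all $k$.

Let $\mathcal J_\delta(E)$ be the family of dyadic intervals of length $\delta$ that meet $E$. By the fundamental theorem of calculus, for $1\le p<\infty$,
\begin{equation}\label{eq:sob}
\sup_{v\in E}|g(v)|^p\lesssim\sum_{J\in\mathcal J_\delta(E)}\delta^{-1}\int_J\big(|g(v)|^p+|\delta g'(v)|^p\big)\,dv .
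\end{equation}

\subsection{A frequency decomposition}
Let $\delta\le1$ be dyadic. We call a real Schwartz function $\psi$ on $\R$ \emph{admissible} if $\widehat\psi\in C_c^\infty(\R\setminus\{0\})$; when $\delta=1$ we only require $\widehat\psi\in C_c^\infty(\R)$. Write $\psi_\delta=\delta^{-1}\psi(\cdot/\delta)$. For admissible $\psi$ and real $\chi\in C_c^\infty(\R^n)$ set
\[
\cK_v(x)=\psi_\delta(v-|x|^2)\chi(x''),\qquad S_\delta f(x,v)=\cK_v*f(x).
\]
The operator $\delta\partial_vS_\delta$ has the same form, with $\psi'$ in place of $\psi$. So the two terms in \eqref{eq:sob} will always obey the same estimates.

\begin{lemma}\label{lem:kernel}
Let $1\le v\le4$. Then $\|\cK_v\|_1\lesssim1$ and, for every $N$,
\begin{equation}\label{eq:FT}
|\widehat{\cK_v}(\xi)|\lesssim\delta^{\frac{d-1}2}(1+\delta|\xi|)^{-N}.
\end{equation}
Moreover, for $0<s\le16$ and $x\in\R^d$,
\begin{equation}\label{eq:mass}
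\int_{|y'|\le s}|\cK_v(x-y)|\,dy\lesssim
\begin{cases}s^m,&n\ge2,\\ s^m\big(s+|\sqrt v-|x'||\big)^{-1/2},&n=1.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The $L^1$ bound is clear, and so is \eqref{eq:FT} for $\delta=1$. For $\delta<1$ the Fourier transform of $\psi_\delta(v-|\cdot|^2)$ is a constant multiple of
\[
\delta^{\frac d2-1}\int\widehat\psi(\tau)(i\tau)^{-d/2}\exp\Big(\frac i\delta\Big(\tau v+\frac{|\delta\xi|^2}{4\tau}\Big)\Big)d\tau .
\]
Apply van der Corput's lemma if $\delta|\xi|\approx1$, and integrate by parts otherwise. Convolution with $\widehat\chi$ in $\xi''$ preserves the resulting bound.

The integral $\int|\psi_\delta(h-|z|^2)\chi(z)|\,dz$ is $O(1)$ if $n\ge2$ and $O(|h|^{-1/2})$ if $n=1$. This proves \eqref{eq:mass} for $n\ge2$. For $n=1$ it remains to integrate $|\sqrt v-|x'-y'||^{-1/2}$ over $|y'|\le s$. If $|\sqrt v-|x'||\ge2s$, the integrand is comparable to its value at $y'=0$. Otherwise the integral is $O(s^{m-1/2})$, because the $h$-neighborhood of a sphere in $\R^m$ meets a ball of radius $s$ in measure $O(hs^{m-1})$.
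\end{proof}

Fix $\phi$ with $\widehat\phi$ real, even, smooth, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Fix an even $\eta\in C_c^\infty(\R)$ equal to $1$ on $[-3,3]$. Our standard choices are $\chi(z)=\prod_i\eta(z_i)$, with $\psi=\phi$ for $\delta=1$ and $\psi=\phi-\frac12\phi(\cdot/2)$ for $\delta<1$. With these choices, and with $E$ one of the sets $E_k$, let
\[
\cM_\delta f(x)=\sup_{v\in E}|S_\delta f(x,v)|.
\]
All estimates for $\cM_\delta$ will be uniform in $k$. For fixed $v$ the telescoping sum $\sum_\delta S_\delta f(\cdot,v)$ converges in $L^p$ to $c_dv^{(d-2)/2}A_{\sqrt v}f$. Hence, almost everywhere,
\begin{equation}\label{eq:decomp}
\sup_{v\in E}|A_{\sqrt v}f|\lesssim\sum_{\delta}\cM_\delta f .
\end{equation}

\subsection{Local smoothing}
The theorem of Guth, Wang and Zhang \cite{GWZ} gives
\begin{equation}\label{eq:GWZ}
\|e^{\pm it\sqrt{-\Delta}}g\|_{L^4(\R^2\times J)}\lessapprox\|g\|_4
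\end{equation}
if $J\subset(0,\infty)$ is a compact interval and $\widehat g$ is supported where $|\xi|\lesssim1/\delta$. We use it in the following form.

\begin{lemma}\label{lem:LS}
Let $\delta<1$, let $\psi$ be admissible, and let $\chi_0\in C_c^\infty(\R^2\setminus\{0\})$. Let $W_h$ be the convolution on $\R^2$ with $\psi_\delta(h-|z|^2)\chi_0(z)$. Then for every $N$,
\[
\int_\R(1+|h|)^N\|W_hg\|_4^4\,dh\lessapprox\delta^2\|g\|_4^4 .
\]
\end{lemma}

\begin{proof}
For large $|h|$ the $L^1$ norm of the kernel decays faster than any power of $\delta/|h|$. The multiplier of $W_h$ is
\[
\frac1{2\pi}\iint\widehat\psi(\delta\tau)\chi_0(z)e^{i\tau(h-|z|^2)-iz\cdot\xi}\,dz\,d\tau .
\]
Integration by parts in $z$ shows that, unless $\delta|\xi|\approx1$, it decays with all its derivatives faster than any power of $\delta/(1+|\xi|)$. So we may assume that $|h|\lesssim1$ and that $\widehat g$ is supported where $\delta|\xi|\approx1$.

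Let $\sigma_t$ be the normalized measure on the circle of radius $t$. Polar coordinates and H\"older's inequality bound the integral by a multiple of $\int_J\|g*(\chi_0\sigma_t)\|_4^4\,dt$, with $J\subset(0,\infty)$ compact. By stationary phase, $\widehat{\chi_0\sigma_t}(\xi)=\sum_\pm b_\pm(t,\xi)e^{\pm it|\xi|}$ for $|\xi|\gtrsim1$, where $b_\pm(t,\cdot)$ are symbols of order $-1/2$, uniformly in $t\in J$. On the frequencies in question they act on $L^4$ with norm $O(\delta^{1/2})$. Now apply \eqref{eq:GWZ}.
\end{proof}

We record the familiar unweighted estimate: for $p_\beta<p<\infty$ there is $c>0$ with
\begin{equation}\label{eq:decay}
\|\cM_\delta f\|_p\lesssim\delta^c\|f\|_p .
\end{equation}
Indeed, Lemma \ref{lem:kernel} and \eqref{eq:sob} give $\|\cM_\delta f\|_p^p\lessapprox\delta^{(d-1)(p-1)-\beta}\|f\|_p^p$ for $1\le p\le2$, and $\cM_\delta$ is uniformly bounded on $L^\infty$. Interpolation yields \eqref{eq:decay} unless $d=2$ and $\beta=1$. In that case we also use $\|\cM_\delta f\|_4^4\lessapprox\delta\|f\|_4^4$. This follows from Lemma \ref{lem:LS} and \eqref{eq:sob}, since the part of $\cK_v$ outside $\{1/2\le|x|\le3\}$ has $L^1$ norm $O(\delta^N)$.

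\section{Examples of type sets}\label{sec:examples}

With $\rho=(\nus)^\dagger((d-1)(p-1))$, the definitions give
\[
L_1(p)-L_2(p)=\big(\nus(\rho)-\rho\big)-\big(\nus(a(p))-a(p)\big).
\]
The function $\rho\mapsto\nus(\rho)-\rho$ is nonincreasing. Hence $L_1(p)\le L_2(p)$ whenever $\rho\ge a(p)$.

\subsection{Subspaces of dimension at least three}
Let $n\ge3$. If $p\le4/3$, then $a(p)\le0\le\rho$ and $L_2(p)=\beta-m-n(p-1)$. If $4/3\le p\le2$, then $n(p-1)\ge1$, so $a(p)\le1\le\rho$ and $L_2(p)\le-m$. Together with \eqref{eq:pge2} this proves \eqref{eq:Lhigh}.

\subsection{Lines and planes}
Let $n\in\{1,2\}$ and $0<\beta<1$, so that $a(p_\beta)>0$. For the sequence $\{1+j^{1-1/\beta}:j\in\mathbb N\}$ one has $\nus(\rho)=\beta+(1-\beta)\rho$ on $[0,1]$ (see \cite[\S3]{FRS}). This gives
\[
L(p_\beta)=(m-1+\tfrac n2)(p_\beta-2).
\]
For a self-similar Cantor set of dimension $\beta$ one has $\nus(\rho)=\max\{\beta,\rho\}$, and
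\[
L(p_\beta)=(m-1+\tfrac n2)(p_\beta-2)-\min\{\beta,a(p_\beta)\}.
\]
Thus these two sets have the same Minkowski dimension, but their type sets have different closures.

\subsection{Lacunary radii}
For $\cE=\{2^k:k\in\mathbb Z\}$ we have $\nus(\rho)=\rho_+$. If $n=1$, then
\[
L(p)=-m+(1-\tfrac p2)_+,\qquad U(p)=m(p-1)-(\tfrac p2-1)_+ .
\]
If $n\ge2$ and $1<p<\infty$, then Theorem \ref{thm:main} and \eqref{eq:Ap} below show that $M_\cE$ is bounded on $L^p(w_\alpha)$ exactly when $-m<\alpha<m(p-1)$, that is, when $w_\alpha\in A_p$.

\section{Lower bounds}\label{sec:lower}

Assume that $M_\cE$ is bounded on $L^p(w_\alpha)$. Then the operators $M_{\cE_R}$ are uniformly bounded, and $A_1$ is bounded.

Let $\Omega=\{|x'|>1/4,\ |x|<2\}$. Since $A_1\one_\Omega\gtrsim1$ on $B(0,1/4)$, the weight is integrable on this ball. For $f\ge0$ supported in the ball we also get $\int f\lesssim\int_\Omega A_1f\lesssim\|f\|_{L^p(w_\alpha)}$. Therefore
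\begin{equation}\label{eq:Ap}
-m<\alpha\le m(p-1),\quad\text{and}\quad\alpha<m(p-1)\ \text{ if }p>1 .
\end{equation}

The other conditions come from two families of examples. Let $\delta$ be small and let $\mathcal T\subset\cE_R$ be $\delta$-separated. Suppose that $Y$ and $X_t$, $t\in\mathcal T$, are sets such that the $X_t$ are disjoint and
\begin{equation}\label{eq:XY}
|x-y|^2=t^2+O(\delta)\quad\text{for }x\in X_t,\ y\in Y.
\end{equation}
Let $Y^*$ be the open $C\delta$-neighborhood of $Y$, with $C$ large. By polar coordinates, the set of directions in which $Y$ is seen from a point $x\in X_t$ has measure $\gtrsim|Y|/\delta$. For these directions $x+t\omega\in Y^*$. Testing on $\one_{Y^*}$ gives
\begin{equation}\label{eq:test}
(|Y|/\delta)^p\sum_{t\in\mathcal T}\int_{X_t}w_\alpha\lesssim\int_{Y^*}w_\alpha .
\end{equation}

\subsection{The condition $\alpha\le U(p)$}
Let $h\in\{\delta,\delta^{1/2}\}$, let $\mathcal T$ be a maximal $\delta$-separated subset of $\cE_R$, and put
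\[
Y=\{|y'|\le\delta,\ |y''|\le h\},\qquad X_t=\{||x|-t|<\delta/2,\ |x''|\le\delta/(2h)\}.
\]
Then \eqref{eq:XY} holds, $|X_t|\approx\delta(\delta/h)^n$, and $w_\alpha\approx1$ on $X_t$. Since $\alpha>-m$, we have $\int_{Y^*}w_\alpha\approx\delta^\alpha|Y|$. So \eqref{eq:test} becomes
\[
N(\cE_R,\delta)(\delta/h)^n(\delta^{m-1}h^n)^{p-1}\lesssim\delta^\alpha .
\]
The choice $h=\delta$ gives $\alpha\le(d-1)(p-1)-\beta$. The choice $h=\delta^{1/2}$ gives $\alpha\le(d-1)(p-1)-\beta-\frac n2(p-2)$. With \eqref{eq:Ap} we obtain $\alpha\le U(p)$.

\subsection{The conditions $p\ge p_\beta$ and $\alpha\ge L(p)$}
This family is modelled on the spherical caps of \cite{AHRS,FRS}, but here the distance $r$ to $V$ is a separate parameter. Let $I\subset[1,2]$ be an interval of length $\ell\le1/100$, let $\delta\le r\le\ell$, and let $t_0=\min I-10\ell$. Take a maximal $\delta$-separated set $\mathcal T\subset\cE_R\cap I$ and put
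\begin{align*}
Y&=\{y:\ ||y'|-t_0|\le\delta,\ |y'-t_0e_1|\le\delta/r,\ |y''|\le\delta\ell^{-1/2}\},\\
X_t&=\{x:\ r/2\le|x'|\le r,\ ||x-t_0e_1|-t|<\delta/2\}.
\end{align*}
Then $|Y^*|\approx|Y|\approx\delta(\delta/r)^{m-1}(\delta\ell^{-1/2})^n$, and $w_\alpha\approx1$ on $Y^*$. If $t\in I$ and $|x'|\le r$, then $9\ell\le t-|x'-t_0e_1|\le12\ell$. So for fixed $x'$ the section of $X_t$ is a shell in $\R^n$ of radius $\approx\ell^{1/2}$ and thickness $\approx\delta\ell^{-1/2}$. In particular $|X_t|\approx r^m\ell^{n/2-1}\delta$. Condition \eqref{eq:XY} holds because
\[
|x-y|^2-|x-t_0e_1|^2=|y|^2-t_0^2-2x'\cdot(y'-t_0e_1)-2x''\cdot y''=O(\delta).
\]
Now \eqref{eq:test} reads
\begin{equation}\label{eq:lower}
N(\cE_R\cap I,\delta)\,\ell^{-a(p)}\,r^{\alpha+m-(m-1)(p-1)}\,\delta^{(d-1)(p-1)}\lesssim1 .
\end{equation}
By subdividing $I$, this extends to all $\delta\le r\le\ell\le1$. Taking $r=\delta$ we get $\nus(a(p))\le\alpha+m+n(p-1)$, which is $\alpha\ge L_2(p)$. Taking $r=\ell$ we get
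\[
\nus\big((m-1+\tfrac n2)(p-2)-\alpha\big)\le(d-1)(p-1).
\]
Since $\nus\ge\beta$, this implies $p\ge p_\beta$, and then $\alpha\ge L_1(p)$. Theorem \ref{thm:main} (ii) is proved.

\section{Upper bounds}\label{sec:upper}

Theorem \ref{thm:main} (i) will follow from two estimates for radii of unit size.

\begin{proposition}\label{prop:local}
Let $p_\beta<p<\infty$. Let $s\le16$ be dyadic and let $f$ be supported in $\{s/2\le|y'|\le s\}$. Then
\begin{equation}\label{eq:locU}
\|\cM_\delta f\|_p^p\lessapprox s^{U(p)}\|f\|_p^p .
\end{equation}
If $r$ is dyadic and $\lambda=r/s\le1/8$, then
\begin{equation}\label{eq:locL}
\int_{|x'|\le r}|\cM_\delta f|^p\,dx\lessapprox\lambda^{-L(p)}\|f\|_p^p .
\end{equation}
\end{proposition}

\subsection{From local to global estimates}\label{sec:global}
We deduce Theorem \ref{thm:main} (i), separating small from large radii as in \cite{DS}. Let $\one_l$ be the indicator function of $\{2^{l-1}<|x'|\le2^l\}$, and let $M_k=M_{\cE\cap[2^k,2^{k+1})}$.

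If $\one_l(x)=1$, then spheres about $x$ of radius less than $2^{l-3}$ meet only the shells with indices $l-1,l,l+1$. On these $w_\alpha\approx2^{l\alpha}$, so the contribution of such radii is controlled by the unweighted theorem of \cite{SWW}. What remains is at most
\begin{equation}\label{eq:rest}
\sum_l\one_l\sup_{k\ge l-3}\ \sum_{i\le k+4}M_k(\one_if).
\end{equation}

We insert Proposition \ref{prop:local} into \eqref{eq:decomp}, using \eqref{eq:decay} instead when $\delta$ is below a large power of $s$, respectively of $\lambda$. After rescaling we obtain, for every $\eps>0$,
\begin{align}
\|M_k(\one_if)\|_p^p&\lesssim2^{(i-k)(U(p)-\eps)}\|\one_if\|_p^p,&&i\le k+4,\label{eq:blockU}\\
\|\one_lM_k(\one_if)\|_p^p&\lesssim2^{(i-l)(L(p)+\eps)}\|\one_if\|_p^p,&&l+3\le i\le k+4.\label{eq:blockL}
\end{align}
It follows that for some $c>0$ and all indices occurring in \eqref{eq:rest},
\[
\|\one_lM_k(\one_if)\|_{L^p(w_\alpha)}\lesssim2^{-c|l-i|-c|k-i|}\|\one_if\|_{L^p(w_\alpha)} .
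\]
For $i<l+3$ this is a consequence of \eqref{eq:blockU}, because $U(p)>\max\{\alpha,0\}$. For $i\ge l+3$ use $\alpha>L(p)$ and take a geometric mean of \eqref{eq:blockL} and \eqref{eq:blockU}, with small weight on the latter. Summing in $k$ and applying Young's inequality for sequences, we bound the $L^p(w_\alpha)$ norm of \eqref{eq:rest} by $C\|f\|_{L^p(w_\alpha)}$.

\subsection{Proof of \eqref{eq:locU}}
The Cauchy--Schwarz inequality in $y'$ and Plancherel's theorem in $y''$ give $\int|\widehat f(\xi',\xi'')|^2d\xi''\lesssim s^m\|f\|_2^2$ for every $\xi'$. By \eqref{eq:FT},
\[
\|\cK_v*f\|_2^2\lesssim\delta^{d-1}\min\{1,s/\delta\}^m\|f\|_2^2 .
\]
Interpolate with the $L^1$ bound and apply \eqref{eq:sob}. For $p_\beta\le p\le2$ this yields
\[
\|\cM_\delta f\|_p^p\lessapprox\delta^{(d-1)(p-1)-\beta}\min\{1,s/\delta\}^{m(p-1)}\|f\|_p^p\le s^{U(p)}\|f\|_p^p .
\]
By \eqref{eq:mass}, the $L^\infty$ operator norm on functions with the given support is $O(s^m)$ if $n\ge2$ and $O(s^{m-1/2})$ if $n=1$. In view of \eqref{eq:pge2}, interpolation with the case $p=2$ proves \eqref{eq:locU} for $p>2$.

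\subsection{A factorization}
For functions $F$ on $\R^n\times\R$ define
\[
TF(x'',v)=\int_{\R^n}F(x''-z,v-|z|^2)\chi(z)\,dz .
\]
Its Fourier multiplier is $O((1+|\tau|)^{-n/2})$, where $\tau$ is dual to $v$. We have
\begin{equation}\label{eq:factor}
\begin{gathered}
S_\delta f(x,v)=TF_{x'}(x'',v),\\
F_{x'}(y'',u)=\int_{\R^m}\psi_\delta(u-|x'-y'|^2)f(y',y'')\,dy' .
\end{gathered}
\end{equation}
Say that $F$ \emph{has frequency $1/\delta$} if $\widehat F$ is supported where $1/2\le\delta|\tau|\le2$ (where $|\tau|\le2$, if $\delta=1$). For the standard choice of $\psi$ this is true of $F_{x'}$. The next result is proved in \S\ref{sec:parab}.

\begin{proposition}\label{prop:parab}
Let $1\le p\le2$, $a=\max\{a(p),0\}$, $b\ge\max\{a,n(p-1)\}$ and $E\in\cC(a,b,K)$. If $\chi$ is the standard cutoff and $F$ has frequency $1/\delta$, then
\begin{equation}\label{eq:parab}
\Big\|\sup_{v\in E}|TF(\cdot,v)|\Big\|_{L^p(\R^n)}^p\lessapprox K\delta^{n(p-1)-b}\|F\|_{L^p(\R^{n+1})}^p .
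\end{equation}
\end{proposition}

The other factor is easier. In the rest of this section $f,r,s,\lambda$ are as in Proposition \ref{prop:local}.

\begin{lemma}\label{lem:F}
For every admissible $\psi$,
\begin{equation}\label{eq:F2}
\int_{|x'|\le2r}\|F_{x'}\|_2^2\,dx'\lesssim\min\{r^ms^{m-2},\ \delta^{m-1}\lambda\}\|f\|_2^2,
\end{equation}
and for $1\le p\le2$,
\begin{equation}\label{eq:Fp}
\int_{|x'|\le r}\|F_{x'}\|_p^p\,dx'\lesssim\lambda^m\min\{1,\delta/\lambda\}^{(m-1)(p-1)}\|f\|_p^p .
\end{equation}
\end{lemma}

\begin{proof}
We fix $y''$ and suppress it. The function $F_{x'}$ is the convolution of $\psi_\delta$ with a constant multiple of
\[
u^{(m-2)/2}\int_{S^{m-1}}f(x'+\sqrt u\,\omega)\,d\omega ,
\]
which for $|x'|\le2r$ is supported where $u\approx s^2$. By the Cauchy--Schwarz inequality, $\|F_{x'}\|_2^2\lesssim s^{m-2}\|f\|_2^2$. This gives the first bound in \eqref{eq:F2}, which implies the second if $\delta=1$.

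For $\delta<1$ the second bound is the local smoothing estimate for the Schr\"odinger equation of Constantin--Saut, Sj\"olin and Vega. We recall the argument. After splitting $f$ and rotating, assume that $y_1\approx s$ on its support. Use Plancherel's theorem in $u$ and substitute $\xi=2\tau x'$, where $|\tau|\approx1/\delta$. The left side of \eqref{eq:F2} is then at most a multiple of
\[
\delta^m\int_{|\xi_1|\lesssim r/\delta}\int_\R\Big|\int e^{-i\tau|y'|^2+i\xi\cdot y'}f(y')\,dy'\Big|^2d\tau\,d\xi .
\]
The map $y'\mapsto(|y'|^2,y_2,\dots,y_m)$ is injective on the support of $f$, with Jacobian $\approx s$. For fixed $\xi_1$, Plancherel's theorem in $(\tau,\xi_2,\dots,\xi_m)$ therefore gives $O(s^{-1}\|f\|_2^2)$. Integration in $\xi_1$ completes the proof of \eqref{eq:F2}.

Since $s\le16$, we have $r^ms^{m-2}\lesssim\lambda^m$ and $r^m\lesssim\lambda^m$. So \eqref{eq:Fp} follows from \eqref{eq:F2} for $p=2$, and from Fubini's theorem for $p=1$. Now interpolate.
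\end{proof}

\subsection{An $L^2$ estimate}
For $n=0$ the next bound is obtained in \cite[\S5]{FRS} from the fact that distant radii see disjoint parts of $f$. This is no longer true for $n\ge1$, and we use an energy identity in its place.

\begin{lemma}\label{lem:energy}
If $\delta\le\lambda$, then
\[
\int_{|x'|\le r}|\cM_\delta f|^2\,dx\lesssim\delta^{d-1}\sup_{|I|=\lambda}N(E\cap I,\delta)\,\|f\|_2^2 .
\]
\end{lemma}

\begin{proof}
We may take $f$ real. Call a function $G(x,v)$ \emph{controlled} if
\[
\int_\R\int_{|x'|\le2r}|G(x,v)|^2\,dx\,dv\lesssim\delta^{d-1}\lambda\|f\|_2^2 .
\]
By \eqref{eq:factor}, \eqref{eq:F2} and the bound for the multiplier of $T$, the function $S_\delta f$ is controlled for every admissible $\psi$ and every $\chi\in C_c^\infty$.

Given an admissible $\psi$, let $\Psi$ be its admissible primitive, and put
\[
u(x,v)=\int\Psi\big(\delta^{-1}(v-|x-y|^2)\big)\chi(x''-y'')f(y)\,dy .
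\]
Then $\partial_vu=S_\delta f$ and $\nabla_{x''}u$ are controlled. Since $\nabla_{x'}u=2S_\delta[y'f]-2x'S_\delta f$, so is $s^{-1}\nabla_{x'}u$. Furthermore,
\[
(4v\partial_v^2-\Delta_x)\,\Psi\big(\delta^{-1}(v-|x|^2)\big)=\widetilde\psi_\delta(v-|x|^2),
\]
where $\widetilde\psi(h)=4h\psi'(h)+2d\psi(h)$ is admissible. The terms in which $\Delta_x$ differentiates $\chi$ have the kernels $4\psi_\delta(v-|x|^2)\,x''\cdot\nabla\chi(x'')$ and $-\delta\Psi_\delta(v-|x|^2)\Delta\chi(x'')$. Hence $G=4v\partial_v^2u-\Delta_xu$ is controlled.

Let $\zeta\ge0$ be smooth, equal to $1$ on the unit ball of $\R^m$, and supported in the ball of radius $2$. For $1\le v\le4$ define
\[
e(v)=\int\zeta(x'/r)\big(4v(\partial_vu)^2+|\nabla_xu|^2\big)\,dx .
\]
Integration by parts gives
\[
e'(v)=\int\zeta(x'/r)\big(4(\partial_vu)^2+2G\,\partial_vu\big)dx-\frac2r\int\partial_vu\,(\nabla\zeta)(x'/r)\cdot\nabla_{x'}u\,dx .
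\]
Let $I$ run over the dyadic subintervals of $[1,4)$ of length $\lambda$. Since $s/r=\lambda^{-1}$, the Cauchy--Schwarz inequality yields
\[
\sum_I\sup_{v\in I}\int_{|x'|\le r}|S_\delta f(x,v)|^2dx\le\int_1^4\big(\lambda^{-1}e(v)+|e'(v)|\big)dv\lesssim\delta^{d-1}\|f\|_2^2 .
\]
Now apply \eqref{eq:sob}, grouping the intervals $J$ according to the interval $I$ that contains them.
\end{proof}

\subsection{Proof of \eqref{eq:locL}}
Let $\cN_q$ be the best constant in the inequality $\int_{|x'|\le r}|\cM_\delta f|^q\le\cN_q\|f\|_q^q$ for $f$ with the given support. By the Riesz--Thorin theorem, applied to linearizations of $\cM_\delta$, the function $q\mapsto\log\cN_q$ is convex. Put
\[
\Gamma(q)=\big(\nus(a(q))-n(q-1)\big)_+ .
\]
Apply Proposition \ref{prop:parab} to each $F_{x'}$, with $b=n(q-1)+\Gamma(q)+\eps$, and then use \eqref{eq:Fp}. We get
\begin{equation}\label{eq:Nq}
\cN_q\lessapprox\lambda^m\min\{1,\delta/\lambda\}^{(m-1)(q-1)}\delta^{-\Gamma(q)},\qquad1\le q\le2 .
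\end{equation}
As $\Gamma(2)=0$, we have $\cN_2\lessapprox\lambda^m$. Interpolation with $L^\infty$ proves \eqref{eq:locL} for $p\ge2$.

Now let $p_\beta<p<2$. If $\delta\ge\lambda$, or if $\Gamma(p)\le(m-1)(p-1)$, then \eqref{eq:Nq} gives $\cN_p\lessapprox\lambda^{m-\Gamma(p)}$. This suffices, since $\Gamma(p)-m=\max\{-m,L_2(p)\}\le L(p)$.

In the remaining case $\delta<\lambda$ and $\nus(a(p))>b$, where now $b=(d-1)(p-1)$. Let $\rho=(\nus)^\dagger(b)$, so that $\nus(\rho)=b$ and $0\le\rho<a(p)$. Consider the inequality
\begin{equation}\label{eq:affine}
\cN_q\lessapprox\delta^{(d-1)(q-1)-b}\,\lambda^{(m-1+\frac n2)(2-q)+\rho}.
\end{equation}
For $q=p$ it says that $\cN_p\lessapprox\lambda^{-L_1(p)}$, which is what we need. For $q=2$ it holds by Lemma \ref{lem:energy}. The exponents are affine in $q$, so it is enough to prove \eqref{eq:affine} for one $q\in[1,p)$.

If $\rho\ge a(1)=1-\frac n2$, choose $q\in[1,p)$ with $a(q)=\rho$. Then $\Gamma(q)=b-n(q-1)$ and
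\[
m-(m-1)(q-1)=(m-1+\tfrac n2)(2-q)+\rho ,
\]
so \eqref{eq:affine} is the same as \eqref{eq:Nq}.

If $\rho<1-\frac n2$, then $n=1$ and $\rho<1/2$, and we take $q=1$. We use \eqref{eq:sob} and \eqref{eq:mass}, the latter with the roles of $x$ and $y$ exchanged and with $16\lambda\ge r$ in place of $s$. Fix $y$ and group the intervals $J$ according to the dyadic size $\ell$ of $\lambda+|\sqrt v-|y'||$ on $J$. There are $\lessapprox\delta^{-b}\ell^\rho$ intervals in each group. Hence
\[
\cN_1\lessapprox\sum_{\ell\ge\lambda}\lambda^m\ell^{-1/2}\delta^{-b}\ell^\rho\lesssim\delta^{-b}\lambda^{m-\frac12+\rho},
\]
which is \eqref{eq:affine}. This proves Proposition \ref{prop:local}, given Proposition \ref{prop:parab}. \qed

\section{The maximal function for the paraboloid}\label{sec:parab}

\subsection{An incidence estimate}
We need the following case of \cite[Theorem 1.5]{WW}. That theorem builds on the solution of the Furstenberg set problem \cite{OS,RW} and on \cite{DW}. Lines of bounded slope are identified with points of the plane through their slope and intercept.

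\begin{thm}[Wang--Wu]\label{thm:WW}
Let $0<\kappa\le1$, $0<\eps_2<\eps_1<1$ and $0<\Delta<1$. Let $\mathcal L$ be a $\Delta$-separated set of lines with $O((h/\Delta)^\kappa)$ elements in each ball of radius $h\in[\Delta,1]$. For $\ell\in\mathcal L$ let $Y(\ell)\subset B(0,1)$ be a union of $\Delta$-balls centered on $\ell$. Suppose that $|Y(\ell)|\ge k\Delta^2$, and that $|Y(\ell)\cap J|\lesssim\Delta^{\eps_2}|Y(\ell)|$ for every $\Delta\times\Delta^{\eps_1}$ tube $J$. Then for every $\eps>0$,
\[
\Big|\bigcup_\ell Y(\ell)\Big|\ge c_\eps\Delta^{\eps+\kappa\eps_1/2}\big(k\Delta^\kappa/\gamma\big)^{1/2}\sum_\ell|Y(\ell)|,
\]
where $\gamma$ is the supremum of $(\Delta/h)^\kappa\Delta^{-2}|Y(\ell)\cap B(z,h)|$ over $\ell\in\mathcal L$, $z\in\ell$ and $h\in[\Delta,1]$.
\end{thm}

If $|Y(\ell)|\approx k\Delta^2$ for all $\ell$, then $\gamma\lesssim\sup_h(\Delta/h)^\kappa\min\{k,h/\Delta\}\le k^{1-\kappa}$. In that case the theorem gives
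\begin{equation}\label{eq:WW}
\Delta^{-2}\Big|\bigcup_\ell Y(\ell)\Big|\gtrsim\Delta^{\eps_1}(k\Delta)^{\kappa/2}\,k\,\#\mathcal L .
\end{equation}

\begin{lemma}\label{lem:count}
Let $0<a\le1$, $b\ge\max\{a,1-a\}$ and $E\in\cC(a,b,K)$. Fix $C\ge1$. Let $Z$ be a set of dyadic $\delta$-squares in $[-C,C]^2$, and let $X\subset[-C,C]$ be $\delta$-separated. Suppose that for each $x\in X$ there are $v(x)\in E$ and a set $Z(x)\subset Z$ of at least $k_0\ge1$ squares, all of which lie in $\{(y,u):|y-x|\ge1/C\}$ and within $C\delta$ of the line
\[
\ell_x=\{(y,u):u=2xy+v(x)-x^2\}.
\]
Then $\#X\lessapprox K\delta^{-b}k_0^{-1-a}\,\#Z$.
\end{lemma}

\begin{proof}
Fix a small $\eps>0$ and a dyadic constant $D_0\le1/(2C)$. We may assume $\delta\le D_0$, since otherwise $\#X$ and $k_0$ are bounded. Put $\kappa=\min\{1,2a\}$. The hypothesis on $b$ says that $1+a-b\le\kappa$.

\emph{Step 1: Wolff's two-ends reduction \cite{Wolff}.} For $x\in X$ choose a dyadic square $Q(x)$, of side $D\in[\delta,D_0]$, which maximizes $D^{-\eps}\#\{q\in Z(x):q\subset Q(x)\}$. At the cost of a factor $O(\log^2(2/\delta))$ in $\#X$, we may assume that $D$ is independent of $x$ and that each $Q(x)$ contains between $k$ and $2k$ squares of $Z(x)$. Comparison with the squares of side $D_0$ shows that $k\gtrsim\delta^\eps k_0$. Put $\Delta=\delta/D$, so that $k\Delta\lesssim1$. By maximality, for $h\in[\Delta,1]$ a ball of radius $hD$ meets $O(h^\eps k)$ of the squares of $Z(x)$ in $Q(x)$.

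Fix a dyadic square $Q$ of side $D$, with center $(y_0,u_0)$. Let $Z_Q=\{q\in Z:q\subset Q\}$ and $X_Q=\{x:Q(x)=Q\}$, and suppose $X_Q\ne\emptyset$. Note that $|x-y_0|\ge1/(2C)$ for $x\in X_Q$. Translate and dilate $Q$ to the unit square centered at the origin. Then $\ell_x$ becomes the line with slope and intercept
\[
\pi(x)=\Big(2x,\ D^{-1}\big(v(x)-(x-y_0)^2+y_0^2-u_0\big)\Big).
\]

\emph{Step 2: non-concentration of the lines.} We count the $x\in X_Q$ for which $\pi(x)$ lies in a given ball of radius $h\in[\Delta,1]$. These $x$ lie in an interval of length $h$, and $v(x)-(x-y_0)^2$ lies in an interval of length $2hD$. So $v(x)$ belongs to an interval of length $O(h)$, and hence to one of $O(K(hD)^{-b}h^a)$ intervals of length $hD$. Once this interval is chosen, $(x-y_0)^2$ is determined up to $O(hD)$. Since $|x-y_0|\gtrsim1$, this leaves $O(hD/\delta)$ values of $x$. As $hD/\delta=h/\Delta$, the total count is
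\begin{equation}\label{eq:KT}
\lesssim H(h/\Delta)^{1+a-b}\le H(h/\Delta)^\kappa,\qquad H=K\delta^{-b}\Delta^a .
\end{equation}

Choose a maximal subset $X'\subset X_Q$ with the property that each dyadic square of side $h\in[\Delta,1]$ contains $\pi(x)$ for at most $(h/\Delta)^\kappa$ elements $x\in X'$. Call such a square full if it contains $\pi(x)$ for at least $\frac12(h/\Delta)^\kappa$ elements of $X'$. The full squares cover $\pi(X_Q)$: for $x\in X'$ use the square of side $\Delta$, and for $x\notin X'$ use maximality. The maximal full squares are disjoint, so summing \eqref{eq:KT} over them gives $\#X_Q\lesssim H\,\#X'$. Keeping a fixed proportion of $X'$, we may also assume that the points $\pi(x)$, $x\in X'$, are $\Delta$-separated.

\emph{Step 3: counting squares.} We claim that
\begin{equation}\label{eq:ZQ}
\#Z_Q\gtrsim\delta^{\eps}(k\Delta)^{\kappa/2}\,k\,\#X' .
\end{equation}
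This is trivial if $\Delta\approx1$, since then $k$ and $\#X'$ are bounded. Otherwise, for $x\in X'$ replace each rescaled square of $Z(x)\cap Z_Q$ by a $\Delta$-ball at distance $O(\Delta)$ from it, centered on the rescaled line. For each $x$ the union of these balls has measure $\approx k\Delta^2$. By Step 1 it satisfies the hypothesis of Theorem \ref{thm:WW} with $\eps_1=\eps$ and $\eps_2=\eps^2$. The union over all $x\in X'$ has measure $O(\Delta^2\#Z_Q)$. So \eqref{eq:ZQ} follows from \eqref{eq:WW}.

Since $k\Delta\lesssim1$ and $\kappa/2\le a$, we may replace $(k\Delta)^{\kappa/2}$ in \eqref{eq:ZQ} by $(k\Delta)^a$. Thus
\[
\#X_Q\lesssim H\,\#X'\lesssim\delta^{-\eps}K\delta^{-b}k^{-1-a}\,\#Z_Q .
\]
Sum over $Q$ and recall that $k\gtrsim\delta^\eps k_0$.
\end{proof}

\begin{lemma}\label{lem:planar}
Let $a,b,E,C$ be as in Lemma \ref{lem:count}, and let $1\le p\le1+a$. For $g$ on $\R^2$ put
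\[
\mathcal Pg(x)=\sup_{v\in E}\frac1\delta\int_{1/C\le|z|\le C}\int_{|u|\le\delta}|g(x-z,v-z^2-u)|\,du\,dz .
\]
Then $\|\mathcal Pg\|_{L^p(\R)}^p\lessapprox K\delta^{p-1-b}\|g\|_{L^p(\R^2)}^p$.
\end{lemma}

\begin{proof}
Each average involves boundedly many unit squares, and $\cC(a,b,K)$ is translation invariant. So we may assume that $g\ge0$ is supported in $[0,1]^2$. Then $\mathcal Pg$ is supported in a fixed interval, and we may assume that $\delta$ is small.

The measure preserving map $(y,u)\mapsto(y,u+y^2)$ sends the parabola $u=v-(x-y)^2$ to the line $u=2xy+v-x^2$. Let $g_q$ be the mean of the transformed function over the dyadic $\delta$-square $q$. Then $\delta^2\sum_qg_q^p\le\|g\|_p^p$ and
\[
\mathcal Pg(x)\le\delta\sup_{v\in E}\sum_{q\sim(x,v)}g_q ,
\]
where $q\sim(x,v)$ means that $q$ lies within $O(\delta)$ of this line and in $\{|y-x|\ge1/(2C)\}$.

The squares with $g_q\le\delta^{10}\max_{q'}g_{q'}$ contribute $O(\delta^8\|g\|_p)$, which is acceptable. The others fall into $O(\log(1/\delta))$ classes on each of which $g_q$ is constant up to a factor $2$. So we may assume that $g_q$ is the indicator function of a set $Z$ of squares. Consider the set of $x$ for which the supremum lies in $[k_0,2k_0)$. Applying Lemma \ref{lem:count} to a maximal $\delta$-separated subset, we see that this set has measure $\lessapprox K\delta^{1-b}k_0^{-p}\#Z$. Sum over the dyadic numbers $1\le k_0\lesssim1/\delta$ to get $\|\mathcal Pg\|_p^p\lessapprox K\delta^{p-1-b}\cdot\delta^2\#Z$.
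\end{proof}

\subsection{Proof of Proposition \ref{prop:parab}}
We first prove \eqref{eq:parab} for $\delta<1$ and with $\chi$ replaced by a product $\prod_i\eta_i(z_i)$, where $\eta_i\in C_c^\infty(\R)$ and $\eta_1$ vanishes near $0$. The operator is then $T_1\cdots T_n$, where
\[
T_iF(x,v)=\int_\R F(x-ze_i,v-z^2)\eta_i(z)\,dz,\qquad x\in\R^n .
\]
Choose an admissible $\varphi$ with $\widehat\varphi(\tau)=1$ for $1/2\le|\tau|\le2$. Convolution with $\varphi_\delta$ in the last variable reproduces functions of frequency $1/\delta$. The operator $T_i$ preserves this class, is bounded on $L^1$, and has a multiplier of size $O(|\tau|^{-1/2})$. By interpolation,
\begin{equation}\label{eq:Ti}
\|T_iF\|_p^p\lesssim\delta^{p-1}\|F\|_p^p
\end{equation}
for such functions. We distinguish three cases.

\emph{Case 1: $b\ge1$.} By \eqref{eq:sob} and Bernstein's inequality, the left side of \eqref{eq:parab} is $\lesssim\delta^{-1}\|T_1\cdots T_nF\|_p^p$. Now use \eqref{eq:Ti}.

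\emph{Case 2: $n\ge2$ and $p\le4/3$.} Apply \eqref{eq:Ti} to $T_3,\dots,T_n$ and freeze $x_3,\dots,x_n$. This reduces matters to $n=2$. Then
\[
T_1T_2F(\cdot,v)=\int W_{v-u}[F(\cdot,u)]\,du ,
\]
where $W_h$ is the operator of Lemma \ref{lem:LS} formed with $\varphi$ and $\chi_0=\eta_1\otimes\eta_2$. For every $v$ and every function $G$ on $\R^2\times\R$ we have
\[
\Big\|\int W_{v-u}[G(\cdot,u)]\,du\Big\|_p^p\lessapprox\delta^{2(p-1)}\int\frac{\|G(\cdot,u)\|_p^p}{(1+|u-v|)^2}\,du .
\]
For $p=4/3$ this follows from Lemma \ref{lem:LS} by duality. For $p=1$ it holds because the kernel of $W_h$ has $L^1$ norm $O((1+|h|)^{-2})$. The intermediate exponents follow by interpolation. We apply this to $G=F$ and $G=\delta\partial_uF$, and insert the result in \eqref{eq:sob}. Each unit interval meets $O(K\delta^{-b})$ members of $\mathcal J_\delta(E)$, so \eqref{eq:parab} follows.

\emph{Case 3: the remaining parameters.} Now $n(p-1)\le b<1$, so either $n=1$, or $n=2$ and $p>4/3$. If $n=1$, then $a=p/2\ge1/2$. If $n=2$, then $a=p-1>1/3$ and $b\ge2a>1-a$. In both situations
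\[
b\ge\max\{a,1-a\}\quad\text{and}\quad p\le1+a .
\]
If $n=2$, apply \eqref{eq:Ti} to $T_2$ and freeze $x_2$. It remains to estimate $\sup_{v\in E}|T_1g(x,v)|$ for a function $g$ on $\R^2$ of frequency $1/\delta$. Inserting the convolution with $\varphi_\delta$, we bound it by a multiple of
\[
\sum_{j\in\mathbb Z}(1+|j|)^{-2}\,\mathcal P[g(\cdot,\cdot-j\delta)](x).
\]
Lemma \ref{lem:planar} now gives \eqref{eq:parab}.

\smallskip
We return to the standard cutoff. Let $\theta_0$ be the dyadic number with $\delta/4<\theta_0^2\le\delta$, and write
\[
\chi(z)=\chi(z/\theta_0)+\sum_{\theta_0<\theta\le1}\big(\chi(z/\theta)-\chi(2z/\theta)\big),
\]
with $\theta$ dyadic. By Minkowski's inequality, \eqref{eq:sob} and Bernstein's inequality, the first term contributes $O(\delta^{np/2-1}\|F\|_p^p)$. This is acceptable, as $np/2-1=n(p-1)-a(p)$ and $b\ge a(p)$.

By telescoping, $\chi(z)-\chi(2z)$ is a sum of $n$ products of the kind treated above, up to a permutation of the coordinates. Let $\widetilde T$ be the operator formed with one such product, and let $T^\theta$ be the operator formed with its dilate by $\theta$. With $\widetilde F(y,u)=F(\theta y,\theta^2u)$ we have
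\[
T^\theta F(\theta x,\theta^2v)=\theta^n\,\widetilde T\widetilde F(x,v).
\]
The function $\widetilde F$ has frequency $\theta^2/\delta>1$. Also $\theta^{-2}E\in\cC(a,b,K\theta^{2(a-b)})$, and $K\theta^{2(a-b)}\ge1$. Therefore
\begin{align*}
\Big\|\sup_{v\in E}|T^\theta F(\cdot,v)|\Big\|_p^p
&\lessapprox\theta^{np-2}\,K\theta^{2(a-b)}\,(\delta/\theta^2)^{n(p-1)-b}\|F\|_p^p\\
&=\theta^{2(a-a(p))}K\delta^{n(p-1)-b}\|F\|_p^p .
\end{align*}
We have $a\ge a(p)$, and there are $O(\log(2/\delta))$ values of $\theta$. This proves Proposition \ref{prop:parab} and completes the proof of Theorem \ref{thm:main}. \qed

\section{Endpoints for the full maximal operator}\label{sec:full}

We prove Theorem \ref{thm:full}. For $\cE=(0,\infty)$ we have $\nus(\rho)=\max\{1,\rho\}$, and so
\[
L(p)=\max\{-m,\ 1-m-n(p-1)\}.
\]
By Theorem \ref{thm:main} and \eqref{eq:Ap}, only the following cases are left: $p=\frac d{d-1}$, $\alpha=U(p)<m(p-1)$, and $\alpha=L(p)>-m$.

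\subsection{Unboundedness}
Stein's function $f(y)=|y|^{1-d}(\log\frac1{|y|})^{-1}\one_{|y|<1/2}$ satisfies $M_\cE f=\infty$ almost everywhere. If $p=\frac d{d-1}$, a translate of $f$ away from $V$ belongs to $L^p(w_\alpha)$. If $p>\frac d{d-1}$ and $\alpha=(d-1)p-d$, then $f$ itself belongs to $L^p(w_\alpha)$.

By \eqref{eq:pge2}, the only other case with $\alpha=U(p)<m(p-1)$ is $n=1$, $p>2$, $\alpha=(m-\frac12)p-m$. Then
\[
f(y)=|y'|^{\frac12-m}\big(\log\tfrac1{|y'|}\big)^{-1}\one_{\{|y'|<1/2,\ |y''|<1\}}
\]
belongs to $L^p(w_\alpha)$. For $1<|x'|<2$ and $|x''|<1/2$, the sphere of radius $|x'|$ about $x$ is tangent to $V$ at $(0,x'')$. For small $s$, its portion in $\{|y'|\le s\}$ has measure $\gtrsim s^{m-1/2}$. Hence $M_\cE f(x)=\infty$.

\subsection{Boundedness for $\alpha=L(p)>-m$}
Here $\frac d{d-1}<p<1+\frac1n$, which forces $m\ge2$ and $p<2$. We have $\alpha=\Gamma-m$, where
\[
\Gamma=1-n(p-1),\qquad0<\Gamma<\min\{1,(m-1)(p-1)\}.
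\]
We claim that, for $f$ and $s$ as in Proposition \ref{prop:local},
\begin{equation}\label{eq:endpoint}
\int_{|x'|\le s/8}|M_{[1,2)}f|^pw_\alpha\,dx\lesssim s^c\int|f|^pw_\alpha\,dy,
\end{equation}
where $c=(m-2)(p-1)+m-2\Gamma>0$. This suffices. Indeed, in \S\ref{sec:global} the assumption $\alpha>L(p)$ was used only for the terms of \eqref{eq:rest} with $i\ge l+3$. For these we replace the supremum in $k$ by an $\ell^p$ sum. By \eqref{eq:endpoint} and scaling, their contribution to the $p$th power of the norm is at most a multiple of
\[
\sum_k\Big(\sum_{i\le k+4}2^{c(i-k)/p}\|\one_if\|_{L^p(w_\alpha)}\Big)^p\lesssim\|f\|_{L^p(w_\alpha)}^p .
\]

To prove \eqref{eq:endpoint} we may assume, by locality in $x''$, that $f$ is supported where $|y''|\le1$. Then $\cM_\delta f$ is supported where $|x''|\lesssim1$. Fix a dyadic number $\mu$. For those dyadic $\delta\le1$ for which $r=\delta/(\mu s)$ is at most $s/8$, put
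\[
H_\delta f=\delta^{-n}\Big(r^{-m}\int_{|x'|\le r}|\cM_\delta f|^p\,dx\Big)^{1/p}.
\]
Let $\Lambda=s^{m-2}\min\{1,\mu\}^{m-1}$, so that the minimum in \eqref{eq:F2} equals $r^m\Lambda$. Clearly $\cM_\delta f\lesssim\delta^{-1}\|f\|_1$. Moreover, \eqref{eq:sob}, \eqref{eq:factor}, \eqref{eq:F2} and the bound for the multiplier of $T$ give
\[
\int_{|x'|\le r}|\cM_\delta f|^2\,dx\lesssim\delta^{n-1}r^m\Lambda\|f\|_2^2 .
\]
By H\"older's inequality,
\[
H_\delta f\lesssim\delta^{-(n+1)}\|f\|_1,\qquad H_\delta f\lesssim\Lambda^{1/2}\delta^{-(n+1)/2}\|f\|_2 .
\]
Assign the mass $\delta^{n+1}$ to the dyadic number $\delta$. Summing geometric series, we see that the sublinear map $f\mapsto(H_\delta f)_\delta$ is of weak type $(1,1)$ with constant $O(1)$ and of weak type $(2,2)$ with constant $O(\Lambda^{1/2})$. The Marcinkiewicz theorem yields
\[
\sum_\delta\delta^{n+1}(H_\delta f)^p\lesssim\Lambda^{p-1}\|f\|_p^p .
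\]
Now $\delta^{n+1-np}r^{-m}=(\mu s)^\Gamma r^\alpha$ and $\|f\|_p^p\approx s^{m-\Gamma}\|f\|_{L^p(w_\alpha)}^p$. So the last inequality becomes
\[
\sum_{\substack{r\le s/8\\ \mu rs\le1}}r^\alpha\int_{|x'|\le r}|\cM_{\mu rs}f|^p\,dx\lesssim\mu^{-\Gamma}\min\{1,\mu\}^{(m-1)(p-1)}\,s^c\,\|f\|_{L^p(w_\alpha)}^p .
\]
Since $0<\Gamma<(m-1)(p-1)$, the $p$th roots of the right side are summable over dyadic $\mu$. On each shell $r/2<|x'|\le r$, write $\delta=\mu rs$ in \eqref{eq:decomp}. Minkowski's inequality then gives \eqref{eq:endpoint}, and Theorem \ref{thm:full} is proved. \qed

\end{document}
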